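# Grohe's embedding conjecture holds for regular patterns and for weighted hosts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grohe conjectured that finding a pattern graph in a host graph is W[1]-hard for every class of patterns of unbounded treewidth. We prove this for every class of regular patterns and for every subgraph-closed class. For edge-weighted hosts we prove it for all classes, which completely classifies weighted Maximum Common Subgraph when one of the two graphs is restricted. We also show that the unweighted conjecture becomes false if each pattern is replaced by a finite family of patterns.

## 1. Introduction

Hanaka, Okada, Otachi and Volk [8] nearly classified Maximum Common (Induced) Subgraph under standard structural parameters of *both* input graphs. Koana, Kumabe and Otachi [9] settled the remaining case. We study the basic question when only one graph is restricted: which patterns can be matched efficiently against an arbitrary host?

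For a graph class $\mathcal H$, consider the following problems. Each receives $H\in\mathcal H$ and a graph $G$, and has parameter $h=|V(H)|$. The last two also receive positive integer edge weights on $G$ and a threshold $\tau$. Subgraphs need not be induced.

- **Emb($\mathcal H$):** Does $G$ contain a copy of $H$?
- **MaxCopy($\mathcal H$):** Does $G$ contain a copy of $H$ of weight at least $\tau$?
- **WMCS($\mathcal H$):** Does $G$ have a subgraph of weight at least $\tau$ that is isomorphic to a subgraph of $H$?

With unit weights, WMCS is Maximum Common Subgraph. All classes are assumed recursively enumerable, and all reductions are deterministic many-one fpt-reductions.

**Previous results.** Emb($\mathcal H$) is fixed-parameter tractable (FPT) if $\mathcal H$ has bounded treewidth [16, 2]. Grohe [7] conjectured that it is W[1]-hard otherwise. To my knowledge, hardness was known for:

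- classes whose homomorphic cores have unbounded treewidth (Grohe [7]), a condition that no bipartite class meets;
- complete bipartite graphs (Lin [13]);
- grids and walls, through a technical criterion of "rigid skeletons" (Chen, Grohe and Lin [4]).

The induced and counting versions have complete classifications [5, 6].

**New results.**

**Theorem 1.** Emb($\mathcal H$) is W[1]-hard for every class $\mathcal H$ of regular graphs of unbounded treewidth.

The degree may vary within the class. The theorem contains Lin's theorem, and covers, for example, hypercubes and every cubic class of unbounded treewidth.

**Theorem 2.** Let $\mathcal H$ be any class. If it has bounded treewidth, then MaxCopy($\mathcal H$) and WMCS($\mathcal H$) are FPT. Otherwise both are W[1]-hard, even with weights $O(h^5)$.

Subtracting the weights from a constant gives the same dichotomy for minimum-weight copies.

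**Theorem 3.** Let $\mathcal H$ have unbounded treewidth. Then Emb($\mathcal H$) is W[1]-hard if $\mathcal H$ is subgraph-closed. The same holds if $\mathcal H$ is hereditary and has bounded degree, excludes a minor, or has unbounded average degree.

**Theorem 4.** There is a computable sequence of nonempty finite families $\mathcal F_k$, all of whose members have treewidth at least $k-1$, such that one can decide in time $f(k)n^4$ whether an $n$-vertex graph contains a member of $\mathcal F_k$. In contrast, for every computable sequence of nonempty finite families with this treewidth bound, finding a member of maximum weight is W[1]-hard.

Thus the treewidth criterion that Meeks [14] established for colorful detection of uniformly monotone properties does not extend to uncolored detection.

I do not prove Grohe's conjecture in full. It remains open for general classes of irregular patterns in unweighted hosts.

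## 2. Preliminaries

A *$B$-colored* graph is a graph with a homomorphism to $B$. A copy of $B$ in it is *colorful* if the coloring maps it isomorphically onto $B$. Two disjoint vertex sets are *adjacent* if an edge joins them.

A *model* of a graph $P$ in $H$ consists of disjoint nonempty connected vertex sets $C_p$, $p\in V(P)$, called *cells*, such that $C_p$ and $C_q$ are adjacent exactly when $pq\in E(P)$.

An *inflation* of a cubic graph $B$ replaces each vertex by a *junction* and each edge by a path, called a *strand*. Either every junction is a single vertex, or every junction is a triangle whose three vertices each end one strand.

We use the following known results.

**Fact A** ([7]; [4, Lemma 3.1]). Deciding whether a $B$-colored graph has a colorful copy of $B$ is W[1]-hard when $B$ ranges over any class of unbounded treewidth. We use cliques and connected planar cubic graphs.

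**Fact B** [13]. Deciding whether a graph contains $K_{k,k}$ is W[1]-hard.

**Fact C** [2]. In time $f(k)n^{O(1)}$ one can list $k$-colorings of an $n$-element set such that every bijective coloring of a $k$-subset extends to a listed coloring.

**Fact D** [1, 10]. Fix $t$, and fix either an excluded minor or a degree bound. Every graph of sufficiently large treewidth that obeys this restriction contains, as an induced subgraph, a subdivided $t\times t$ wall or the line graph of one.

For large $t$, such an induced subgraph contains a model of any given planar graph. It also contains an induced inflation of any given planar cubic graph, with all strands longer than any given bound.

**Fact E** [12]. For every graph $P$ and every $t$, each graph of sufficiently large average degree with no $K_{t,t}$ subgraph contains an induced subdivision of $P$.

**Replication.** Our hosts generalize the product construction of [4]. Fix disjoint nonempty connected vertex sets in $H$, called *parts*. A *replication* keeps a single copy of the graph outside the parts. It takes several copies of each part and joins each copy to the outside vertices as in $H$. Edges between copies of different parts are specified separately. The result is naturally $H$-colored.

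A *$B$-system* consists of parts $V_i$ for $i\in V(B)$ and $L_e$ for $e\in E(B)$, with $L_e$ adjacent to $V_i$ whenever $i\in e$. Given a $B$-colored graph $\Gamma$, the *$\Gamma$-replication* is defined as follows.

- Take a copy of $V_i$ for each vertex of $\Gamma$ of color $i$, and a copy of $L_e$ for each edge of color $e$.
- For $i\in e$, reproduce the edges between $L_e$ and $V_i$ only between the copy for an edge of $\Gamma$ and the copy for its endpoint.
- For every other edge $uv$ of $H$ between different parts, join all copies of $u$ to all copies of $v$.

A colorful $B$ in $\Gamma$ gives a colorful $H$ in the replication. The difficulty is the converse: an uncolored copy of $H$ might repeat some parts and omit others.

## 3. Regular patterns: proof of Theorem 1

By Ramsey's theorem, one of three cases holds. The members of $\mathcal H$ contain arbitrarily large cliques, or contain arbitrarily large induced bicliques $K_{t,t}$, or all exclude some $K_{t,t}$ as a subgraph.

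In the first case the cores have unbounded treewidth, so deciding whether $H\in\mathcal H$ has a homomorphism to a given graph is W[1]-hard [7]. Replacing each host vertex by $h$ independent twins reduces that problem to Emb($\mathcal H$). We now treat the other two cases.

### 3.1 Large induced bicliques

We need a gap version of Lin's theorem in which the size $h$ of the excluded subgraphs is arbitrary. The proof combines Lin's threshold-graph reduction with generic polynomials. Random polynomials were used for threshold graphs in [3].

**Lemma 5.** Let $k\ge3$, $s=\binom k2$ and $D=2(2k+1)(k+1)$. Given $h$ and a $K_k$-colored graph $G_0$ on $n$ vertices, one can compute in time $f(k,h)n^{O(1)}$ a $K_{s,D}$-colored graph $\Gamma$ with these properties.

1. If $G_0$ has a $k$-clique, then $\Gamma$ has a colorful $K_{s,D}$.
2. Otherwise, every nonempty subgraph of $\Gamma$ on at most $h$ vertices has a vertex whose degree is less than the degree of its color in $K_{s,D}$.

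*Proof.* Put $m=2k+1$. A *configuration* is a nonempty bipartite graph on at most $2h$ vertices, with left degrees at least $D$ and right degrees at least $k+1$, together with a coloring $\kappa$ of its left vertices by $1,\dots,k$.

A polynomial map $P:\mathbb F^m\times\mathbb F^m\to\mathbb F^2$ *realizes* the configuration over the field $\mathbb F$ if there are distinct points $u_i$, distinct points $y_j$, and $c_1,\dots,c_k\in\mathbb F^2$ with
$$P(u_i,y_j)=c_{\kappa(i)}\qquad\text{for every edge }ij.$$

Consider complex maps of degree at most $h^2$. Take a configuration with $a$ left vertices, $b$ right vertices and $e\le h^2$ edges. For fixed points and constants, the displayed equations impose $2e$ independent affine conditions on $P$, by interpolation. The points and constants have $ma+mb+2k$ coordinates, and
$$mb\le 2e-\frac e{k+1},\qquad ma+2k<2ma\le\frac{2me}{D}=\frac e{k+1}.$$
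There are thus fewer than $2e$ coordinates, so the realizing maps lie in a proper subvariety. There are finitely many configurations. Hence some $P$ with integer coefficients realizes none of them over $\mathbb C$.

Realizability is expressed by polynomial equations, since $u\ne u'$ is equivalent to $\exists v:\langle v,u-u'\rangle=1$. Non-realizability therefore has Nullstellensatz certificates with rational coefficients. Find $P$ and these certificates by exhaustive search, in time depending only on $k$ and $h$. Let $Z$ be a common denominator. Then $P$ realizes no configuration over $\mathbb F_q$ for any prime $q>Z$.

Take the least prime $q>\max(Z,D,n^{1/m})$, so that $q^m\le f(k,h)n$. Identify $V(G_0)$ with a subset of $\mathbb F_q^m$. For each $c\in(\mathbb F_q^2)^k$, define a bipartite graph $\Gamma_c$ with left side $E(G_0)$ and right side $\mathbb F_q^m$. Join $uv$ to $y$ when
$$P(u,y)=c_{\operatorname{color}(u)}\quad\text{and}\quad P(v,y)=c_{\operatorname{color}(v)}.$$

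Suppose $u_1,\dots,u_k$ is a clique, with $u_i$ of color $i$. The map $y\mapsto(P(u_i,y))_i$ sends $q^{2k+1}$ points to $q^{2k}$ values, so some fiber has at least $q>D$ points. The corresponding $\Gamma_c$ contains a $K_{s,D}$ with $s$ left vertices.

Suppose there is no $k$-clique. Then any $s$ edges of $G_0$ span at least $k+1$ vertices. Consider a nonempty subgraph of $\Gamma_c$ on at most $h$ vertices, with left degrees at least $D$ and right degrees at least $s$. Replacing its left vertices by their endpoints gives a realized configuration, which is impossible.

Finally, color the left sides with $s$ colors and the right sides with $D$ colors, in all the ways supplied by Fact C. Let $\Gamma$ be the disjoint union of the resulting colored graphs. ∎

Given $(G_0,k)$, find $H\in\mathcal H$ containing an induced $K_{s,D}$, with vertex set $Q$. Apply Lemma 5 with $h=|V(H)|$. Form $G$ from $H-Q$ and $\Gamma$ by joining each vertex of color $u\in Q$ to $N_H(u)\setminus Q$.

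If $G_0$ has a $k$-clique, then $G$ contains $H$. Conversely, let $F$ be a copy of $H$ in $G$, and let $d$ be its degree. As $H-Q$ has fewer than $h$ vertices, $F$ meets $\Gamma$. A vertex of color $u$ has only $d-\deg_{H[Q]}(u)$ neighbors outside $\Gamma$. If it lies in $F$, it therefore has at least $\deg_{H[Q]}(u)$ neighbors in $F\cap\Gamma$. By Lemma 5, $G_0$ has a $k$-clique.

### 3.2 An excluded biclique

The idea is to choose a model that is as rich as possible. A false copy of $H$ will then exhibit a richer one.

If the degrees in $\mathcal H$ are bounded by $\Delta$, put $s=1$ and $t=\Delta+1$. Otherwise choose an excluded $K_{t,t}$ and put $s=t$. In both cases, no member has $t$ vertices with $s$ common neighbors.

A model has *load $\lambda$* if every cell contains $\lambda$ vertices that have $s$ common neighbors outside all cells.

Every connected planar graph has a model of load 1 in some member of $\mathcal H$. For bounded degree, attach a pendant vertex to each vertex, apply Fact D, and discard the pendant cells. For unbounded degree, apply Fact E to a member of large degree.

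Let $\lambda$ be the largest integer such that every connected planar graph has a model of load $\lambda$ in some member. Then $1\le\lambda<t$. Fix a connected planar graph $P_0$ that has no model of load $2\lambda$ in any member. Both $\lambda$ and $P_0$ depend only on $\mathcal H$.

**The reduction.** Let $(B,\Gamma)$ be an instance of Fact A, with $B$ connected, planar and cubic. A *block* is the 1-subdivision of $B$ together with a pendant *buffer* vertex attached to one subdivision vertex. Attach $3t+1$ blocks to each vertex of $P_0$, by edges to their buffers. The resulting graph is connected and planar. Find $H\in\mathcal H$ with a model of it of load $\lambda$, and let $d$ be the degree of $H$.

The non-buffer cells of each block form a $B$-system. At each $p\in V(P_0)$, choose the block whose system has the fewest vertices. Let $W$ be the union of the chosen systems. Obtain $G$ by $\Gamma$-replicating each of them. If $\Gamma$ has a colorful $B$, then $G$ contains $H$.

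Conversely, let $F$ be a copy of $H$ in $G$. We repeatedly use one observation: if a vertex of $F$ has degree $d$ in $G$, then all its incident edges belong to $F$.

**Step 1: few copies are used.** Every vertex in a copy of $L_e$ has degree $d$ in $G$. So if $F$ meets this copy, it contains the whole copy and all incident edges. Some vertex of $L_e$ has $s$ neighbors outside all cells. Hence $F$ uses fewer than $t$ copies of $L_e$.

Every copy of $V_i$ met by $F$ has an $F$-edge to a copy of some $L_e$. Otherwise, each of its vertices in $F$ would have no $H$-neighbor in any $L_e$ and would use all its edges. By connectivity this would hold throughout $V_i$, which is false.

A copy of $L_e$ is attached to only one copy of $V_i$, and $B$ is cubic. Thus $F$ meets fewer than $3t$ copies of $V_i$. In total, at most $3t|W|$ vertices of $F$ lie in copies of parts.

**Step 2: the rest of the model is used.** Let $Y$ be the union of the cells $C_p$, $p\in V(P_0)$, and all cells of unchosen blocks. This set is connected, has no neighbor in $W$, and satisfies $|Y|\ge3t|W|$. If $F$ avoided $Y$, then
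$$|V(F)|\le |V(H)|-|Y|-|W|+3t|W|<|V(H)|.$$
So $F$ meets $Y$. Every vertex of $Y$ has degree $d$ in $G$, so $F$ contains $Y$ and all incident edges.

**Step 3: some block is solved.** For $p\in V(P_0)$, follow a path $R_p$ from $C_p$ into the chosen buffer, stopping at the first vertex $x$ that has a neighbor in $W$. All earlier vertices have degree $d$ in $G$, so $R_p\subseteq F$.

The vertex $x$ has fewer than $d$ neighbors outside the copies of parts, so it has an $F$-neighbor in such a copy. Let $K_p$ be the component containing that neighbor in the subgraph of $F$ induced by the copies of parts.

Suppose $K_p$ contains at most one copy of each $L_e$. Then each vertex of $K_p$ has at most one $F$-neighbor of each color. By regularity, it has exactly one of each color adjacent to its own. Since $B$ is connected, $K_p$ contains exactly one copy of every $L_e$. Each copy of $V_i$ in $K_p$ is attached to these copies for all $e\ni i$, so it is also unique. This gives a colorful $B$ in $\Gamma$.

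The remaining possibility is that every $K_p$ contains two copies of some $L_e$. The sets $C_p\cup V(R_p)\cup V(K_p)$ form a model of $P_0$ in $F$. Indeed, Step 2 supplies the required edges, and there are no others because every edge of $G$ projects to an edge of $H$.

Each of these cells contains $2\lambda$ vertices with $s$ common $F$-neighbors outside all cells. Since $F\cong H$, this contradicts the choice of $P_0$. Theorem 1 follows. ∎

## 4. Weighted hosts: proof of Theorem 2

For bounded treewidth, color coding and dynamic programming [2] maximize the total weight over injective maps $V(H)\to V(G)$ in FPT time. Give non-edges weight $-\infty$ for MaxCopy. For WMCS, add $h$ isolated vertices and give non-edges weight $0$.

For hardness we may ignore isolated vertices of $H$, adding equally many to the host at the end. All graphs $H$ and $F$ below have no isolated vertices. Fix $\Lambda\ge h^2$ and define
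$$\Phi(F)=\sum_{z\in V(F)}\big(\deg_F(z)^2+\Lambda\big).$$
Every subgraph of $H$ satisfies $\Phi(F)\le\Phi(H)$. This is the only property of a candidate solution that we will use.

### 4.1 Weights that force local structure

Let $\chi:G\to H$ be a coloring and write $d(u)=\deg_H(u)$. Let $X$ be a set of colors that each occur exactly once in $G$.

Let $\mathcal D$ be a set of ordered edges $(u,v)$ of $H$ such that every vertex of color $u$ has at most one neighbor of color $v$. Assume every $u\in V(H)$ is the first entry of some pair in $\mathcal D$.

**Lemma 6.** One can compute positive integer edge weights $w=O(\Lambda)$ with the following properties. Every colorful copy of $H$ has weight $\tau_0=\Phi(H)+|X|$. Every $F\subseteq G$ with $\Phi(F)\le\Phi(H)$ has weight at most $\tau_0$, and equality implies:

1. $\deg_F(z)=d(\chi(z))$ for every $z\in V(F)$;
2. $F$ contains every color in $X$;
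3. for $(u,v)\in\mathcal D$, every vertex of color $u$ in $F$ has an $F$-neighbor of color $v$;
4. $\Phi(F)=\Phi(H)$.

*Proof.* Choose positive integers $\alpha_{uv}$ for $(u,v)\in\mathcal D$ such that
$$\sum_v\alpha_{uv}=\Lambda-d(u)^2+[u\in X].$$
This is possible because the right side exceeds $d(u)$. Put $\alpha_{uv}=0$ for all other pairs. Give each edge with colors $u,v$ the weight
$$2d(u)+2d(v)+\alpha_{uv}+\alpha_{vu}.$$
Suppose $F$ has $n_u$ vertices of color $u$ and $\mu_{uv}$ edges with colors $u,v$. Expanding gives
$$\Phi(F)+|X|-w(F)=\sum_{z}\big(\deg_F(z)-d(\chi(z))\big)^2+\sum_{x\in X}(1-n_x)+\sum_{(u,v)\in\mathcal D}\alpha_{uv}(n_u-\mu_{uv}).$$
Every term on the right is nonnegative, and all terms vanish exactly when (1)–(3) hold. ∎

Call $F$ *tight* if it satisfies (1)–(4).

Given parts in $H$, let $X$ be the set of vertices outside the parts that have a neighbor outside the parts. The *signature* of a part $S$ is the vector $a(S)\in\mathbb Q^X$ with entries $a(S)_x=|N(x)\cap S|$.

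Any outside vertex not in $X$ can be added to an adjacent part without changing $X$ or any signature. We always do this before replicating.

In a replication, let $\mathcal D$ include every ordered edge $(u,v)$ with $v\in X$ or with $u,v$ in the same part. By (2) and (3), a tight $F$ contains $H[X]$. It also contains every copy of a part that it meets, with all edges from that copy to $X$. If it uses $m_S$ copies of $S$, then condition (1) at the vertices of $X$ says
$$\sum_S(m_S-1)\,a(S)=0. \tag{$*$}$$

### 4.2 Finding useful signatures

**Lemma 7.** Fix a planar cubic graph $B$ and an integer $k$. Every graph $H$ of sufficiently large treewidth contains one of the following.

**(a)** A $B$-system whose signatures $a(V_i)$ are linearly independent modulo the span of the signatures $a(L_e)$.

**(b)** A $K_{k,k}$ subgraph such that, with its vertices taken as parts, each of them has exactly one neighbor in some fixed set $Z\subseteq X$.

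*Proof.* Choose $t\ge 2$ such that every $t$-vertex graph has a clique of size $2k+2$ or an independent set of size $k+1$. If $H$ contains $K_{t,t}$, then it contains $K_{2k+2}$ or an induced $K_{k+1,k+1}$. Inside this graph take a $K_{k,k}$, leaving two adjacent vertices. Outcome (b) holds with $Z$ equal to one of them in the clique case, and both in the biclique case. So assume $H$ has no $K_{t,t}$.

Put
$$p=|V(B)|,\quad q=|E(B)|,\quad \rho=p+q,\quad g=q+t,\quad c=q+\rho g,\quad N=c+1+t2^\rho\binom cg.$$

Suppose $H$ has no $K_N$ minor. Take the 1-subdivision of $B$ and attach a pendant path with two new vertices at each original vertex. By Fact D, $H$ has a model of this graph. The cells of the subdivision form a $B$-system. Each pendant path supplies a vertex of $X$ that is adjacent to its $V_i$ and to no other part. This gives (a).

Now suppose $H$ has a $K_N$ minor. It suffices to find the following pairwise disjoint sets:

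- $q$ connected sets $L_e$;
- a family $\mathcal A$ of connected sets, each adjacent to every $L_e$;
- a connected set $Y$ with $|Y|\ge2$, such that the matrix $(|N(y)\cap A|)_{y\in Y,\,A\in\mathcal A}$ has rank at least $\rho$.

Indeed, $Y$ will lie in $X$. The $L_e$ span at most $q$ dimensions, so some $p$ members of $\mathcal A$ are independent modulo that span and can serve as the $V_i$.

Let $\mathcal C$ consist of $c$ branch sets of the minor. Call a vertex in any other branch set *heavy* if it is adjacent to at least $g$ members of $\mathcal C$.

Suppose two of the other branch sets have no heavy vertex. Let $Y$ be their union, and take any $q$ members of $\mathcal C$ as the $L_e$. From the remaining $\rho g$ members, successively choose $A_i$ nonadjacent to $y_1,\dots,y_{i-1}$, and then choose $y_i\in Y$ adjacent to $A_i$. Each $y_i$ excludes fewer than $g$ sets, so this continues for $\rho$ steps. We obtain a triangular submatrix with nonzero diagonal, as required.

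Otherwise there are at least $t2^\rho\binom cg$ heavy vertices. Some $t2^\rho$ of them are adjacent to the same $g$ members of $\mathcal C$. Let $\mathcal A$ consist of these vertices as singletons. Use $q$ of the $g$ sets as the $L_e$, and let $Y$ be the union of the other $t$.

The matrix now has 0/1 entries and at least $t$ ones per column. Since there is no $K_{t,t}$, each column occurs fewer than $t$ times. So there are more than $2^\rho$ distinct columns. A 0/1 matrix of rank $r$ has at most $2^r$ distinct columns, so the rank is at least $\rho$. ∎

### 4.3 The reduction

From a Clique instance, compute two equivalent instances.

- Fact A gives $(B,\Gamma)$, with $B$ planar and cubic.
- Facts B and C give a $K_{k,k}$-colored graph $\Gamma'$ that has a colorful $K_{k,k}$ in the yes-case and no $K_{k,k}$ at all in the no-case. To obtain it, take one copy of the biclique instance for each listed coloring, and delete the edges whose colors are nonadjacent.

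Enumerate $\mathcal H$ until a member $H$ satisfies (a) or (b) of Lemma 7. Put $\Lambda=h^2$. In each case below, a yes-instance yields a colorful copy of $H$ that reaches the threshold. For the converse, let $F$ reach the threshold and satisfy $\Phi(F)\le\Phi(H)$.

**Case (a).** Take the $\Gamma$-replication. Add to $\mathcal D$ all ordered edges from $L_e$ to $V_i$ with $i\in e$. Every vertex is now a first entry. In particular, a singleton $V_i$ has nonzero signature and hence a neighbor in $X$. Use the weights and threshold of Lemma 6, so that $F$ is tight.

By $(*)$ and independence, $m_{V_i}=1$ for all $i$. Let $z_i\in V(\Gamma)$ index the copy used. By (3), any used copy of $L_{ij}$ belongs to the edge $z_iz_j$, so $m_{L_{ij}}\le1$.

No color is therefore repeated. By (1) and (4), no color is missing. Thus all the edges $z_iz_j$ exist, and $\Gamma$ has a colorful $B$.

**Case (b).** Each part contains one vertex of the $K_{k,k}$, which we call its *root*. Take one copy of the part for each vertex of $\Gamma'$ of that color. Join copies of roots according to $\Gamma'$, and call these edges *special*. Replace every other edge of $H$ between different parts by a complete join between the copies of its ends.

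Every root has a neighbor in $X$, so Lemma 6 applies. Multiply its weights by $\Phi(H)$, add 1 on special edges, and use the threshold $\Phi(H)\tau_0+k^2$.

Since $F$ has fewer than $\Phi(H)$ edges, it must be tight and have at least $k^2$ special edges. Summing $(*)$ over the coordinates in $Z$ gives $\sum_Sm_S=2k$. The special edges of $F$ thus form a bipartite subgraph of $\Gamma'$ on $2k$ vertices with at least $k^2$ edges. This subgraph is $K_{k,k}$.

The host has size $f(h)n^{O(1)}$ and weights $O(h^5)$. This proves Theorem 2. ∎

## 5. Closed classes: proof of Theorem 3

The next proof iterates a self-map of the pattern, in the spirit of Nešetřil's result on locally injective endomorphisms [15].

**Lemma 8.** Let $B$ be a connected cubic graph with $m$ edges. Let $H$ be an inflation of $B$ whose strands have lengths $\ell_e\ge L=100m^5$. From a $B$-colored graph $\Gamma$ one can compute, in time polynomial in $|H|+|\Gamma|$, a graph $G$ that contains $H$ if and only if $\Gamma$ has a colorful $B$.

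*Proof.* Choose a positive integer $s\le4m^3+1$ such that no difference of strand lengths equals $js$ with $1\le j\le4m$. At most $4m^3$ values of $s$ are excluded. Assign to the half-edges $\alpha$ of $B$ distinct numbers $s_\alpha\in\{s,2s,\dots,2ms\}$. Put $\sigma=2ms$, so that $L>(4m+2)\sigma$.

For each vertex of $\Gamma$, take a copy of the corresponding junction. In place of its strands, attach three pendant paths (*stubs*) of lengths $s_\alpha$. For each edge of $\Gamma$ of color $e$, with half-edges $\alpha,\alpha'$, join the corresponding stub ends by a new path (a *link*) of length $\ell_e-s_\alpha-s_{\alpha'}$. This defines $G$, and a colorful $B$ gives a copy of $H$.

Conversely, fix an embedding of $H$ in $G$. Write $f(i)=j$ if junction $i$ is mapped onto a copy of junction $j$. If the junctions are triangles, $f$ is defined everywhere, because $G$ has no other triangles.

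Only junction vertices and stub ends can have degree at least 3 in $G$. So the image of a strand consists of whole stubs, whole links and triangle edges. Since $L>2\sigma+2$, it contains a link. Call the strand *straight* if it contains exactly one.

*The image of a straight strand is exactly its link and the two adjoining stubs.* For triangle junctions this holds because the image ends at two triangles and its interior avoids them.

For vertex junctions, let strand $e$ use a link of color $e'$, with half-edges $\alpha,\alpha'$. Then $\ell_e-\ell_{e'}=\delta+\delta'$. Here $\delta$ is $-s_\alpha$, $0$, or $s_\beta$ for another half-edge $\beta$ at the same junction, according to where the image ends. The number $\delta'$ is defined likewise at $\alpha'$. The choice of $s$ forces $\delta+\delta'=0$. Since stub lengths are distinct, $\delta=\delta'=0$, as claimed.

A shortest strand is straight, because two links are together longer than it. So $f$ maps the set of ends of shortest strands into itself. The set $R$ of periodic points of $f$ is therefore nonempty, and $f$ permutes $R$.

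For a half-edge $\alpha$ at a vertex of $R$, let $\pi(\alpha)$ be the half-edge whose stub begins the image of its strand. Then $\pi$ permutes the half-edges at $R$. Writing $\ell(\alpha)$ for the length of that strand, we have
$$\ell(\alpha)\ge\ell(\pi(\alpha))-2\sigma.$$
If the strand is not straight, we may add $L-2\sigma$ to the right side. Summing over the at most $2m$ half-edges at $R$ would then give $0\ge L-(4m+2)\sigma$, which is false.

So all strands at $R$ are straight. The map $f$ sends the far end of $\alpha$ to the far end of $\pi(\alpha)$, so these far ends are periodic too. As $B$ is connected, $R=V(B)$. Thus $f$ and $\pi$ are bijections, and the junction copies and links used form a colorful $B$. ∎

By Fact A and Lemma 8, Emb($\mathcal H$) is hard whenever $\mathcal H$ contains inflations of every connected planar cubic graph with arbitrarily long strands. Subgraph-closed classes do so by the excluded grid theorem [17]. Hereditary classes of bounded degree or with an excluded minor do so by Fact D.

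A hereditary class of unbounded average degree either does so by Fact E or, by Ramsey's theorem, contains all cliques or all bicliques. Both alternatives are hard. This proves Theorem 3. ∎

## 6. Finite families: proof of Theorem 4

The weighted statement follows from Section 4. Let $\Lambda$ be the square of the largest order in $\mathcal F_k$, and let $H$ be a member maximizing $\Phi$, ignoring isolated vertices. The reduction is sound against every $F$ with $\Phi(F)\le\Phi(H)$, hence against the whole family.

For the algorithm we may assume $k\ge3$. Put
$$K=k^k,\qquad r=k(K+1),\qquad \ell_j=(2r+2)^j,\qquad C=(K+1)4^{K+1}.$$
For distinct vertices, write $u\sim_jv$ if deleting any set of fewer than $k$ other vertices leaves a $u$–$v$ path of length at most $\ell_j$. A *$j$-chain* is a tuple $(v_1,\dots,v_j)$ of distinct vertices with $v_a\sim_bv_b$ whenever $a<b$.

**The families.** Test $u\sim_jv$ by bounded branching, starting from $S=\emptyset$. Find a path of length at most $\ell_j$ avoiding $S$, and reject if there is none. If $|S|<k-1$, branch on adding each interior vertex of the path to $S$.

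If no branch rejects, the paths found certify $u\sim_jv$. Indeed, given a deletion set, descend the search tree by adding its vertices until the current path avoids it.

Consequently, all these relations can be computed in time $f(k)n^4$. Moreover, every $k$-chain is certified by a subgraph on at most $h(k)$ vertices, for a computable function $h$.

Let $\mathcal F_k$ consist of the graphs on at most $h(k)$ vertices that have a $k$-chain. It contains $K_k$. A graph contains a member of $\mathcal F_k$ exactly when it has a $k$-chain.

No two vertices of a $k$-chain can be separated by deleting fewer than $k$ other vertices. In a tree decomposition with bags of size at most $k-1$, every two would therefore share a bag. By the Helly property, all $k$ would share one bag, which is impossible. So every member of $\mathcal F_k$ has treewidth at least $k-1$.

**Bounding the number of chains.** The next lemma uses a breadth-first layering argument of the kind used by Kostochka and Pyber [11].

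**Lemma 9.** Every bipartite graph $I$ with $N\ge1$ vertices and at least $CN^{1+1/k}$ edges has a nonempty subgraph $J$ of minimum degree greater than $K$ with the following property. For every set $S$ of at most $K$ vertices, any two vertices of $J-S$ are at distance at most $2r+2$ in $I-S$.

*Proof.* Put $x=N^{1/r}$, and let *density* mean edges per vertex. Given a subgraph of density at least $\delta>2$, pass to a subgraph of minimum degree at least $\delta$. Take its breadth-first layers $Z_0,Z_1,\dots$ from any vertex.

Let $i\ge1$ be least with $|Z_{i+1}|\le x|Z_i|$. Then $i\le r$ and $|Z_{i-1}|\le|Z_i|$. At least $\delta|Z_i|/2$ edges join $Z_i$ to one of its neighboring layers. That layer is not $Z_0$, since $\delta>2$.

Hence, for some $1\le j\le r$, the graph between $Z_j$ and $Z_{j+1}$ has density at least $\delta/(4x)$. It is disjoint from the set $Q=Z_0\cup\dots\cup Z_{j-1}$, which induces a graph of radius at most $r-1$. Each of its edges has an end adjacent to $Q$.

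Repeat this step $K+1$ times, always inside the previous subgraph. Since $x^{K+1}=N^{1/k}$, the final density is at least $K+1$. Let $J$ be a subgraph of the final graph with minimum degree at least $K+1$.

The $K+1$ sets $Q$ are disjoint, so one of them avoids $S$. Every vertex of $J-S$ lies on an edge of $J-S$, and so is within distance 2 of that set in $I-S$. The distance bound $2+2(r-1)+2$ follows. ∎

Let $T_j$ be the set of $j$-chains of $G$. We claim that if $G$ has no $k$-chain, then
$$|T_j|<C\,(|T_{j-1}|+n)^{1+1/k}\qquad(2\le j<k). \tag{$**$}$$

Suppose this fails. Form the bipartite graph $I$ between $T_{j-1}$ and $V(G)$, joining $p$ to $v$ when $(p,v)\in T_j$. Apply Lemma 9, and choose a chain $p\in T_{j-1}$ that lies in $J$. Let $u,v$ be any two of its $J$-neighbors.

Take a set $S\subseteq V(G)\setminus\{u,v\}$ with $|S|<k$. Delete from $I$ the vertices of $S$ and all chains whose entries all lie in $S$. This deletes at most $K$ vertices, so a $u$–$v$ path of length at most $2r+2$ remains.

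Replace each chain on that path by one of its entries outside $S$. Consecutive vertices are now related by $\sim_j$. Hence $u$ and $v$ are within distance $(2r+2)\ell_j=\ell_{j+1}$ in $G-S$. This shows $u\sim_{j+1}v$.

Appending any $k-j+1$ of its $J$-neighbors to $p$ therefore gives a $k$-chain. This contradiction proves $(**)$.

**The algorithm.** Starting from $T_1=V(G)$, compute each $T_j$ by trying all extensions of $T_{j-1}$. If $(**)$ fails, answer yes. Otherwise, answer according to whether $T_k$ is nonempty.

Since $(1+1/k)^k<3$, every table that is extended has size at most $f(k)n^3$. The total time is $f(k)n^4$. ∎
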